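\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Lc}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\bx}{\mathbf x}
\newcommand{\bK}{\mathbf K}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Degenerate Diffusion And Measurable Kernels]{The Critical Exponent For Degenerate Diffusion In Integro-Differential Equations With Measurable Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

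\begin{abstract}
We prove a H\"older estimate for equations combining an elliptic nonlocal term of order $\al$, whose kernels are merely measurable and may be supported on cones, with an arbitrarily degenerate second order term whose diffusion coefficient is in $C^{1-\al/2}$. In dimensions $n\ge3$ we show that this exponent cannot be lowered, even when the nonlocal term is the fractional Laplacian. In the plane, for the fractional Laplacian and diffusion matrices of constant trace, no continuity is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article determines when the regularizing effect of a nonlocal elliptic operator survives the addition of a degenerate diffusion. We state the results here. Earlier work is discussed in Section \ref{sec:background}, and notation is gathered in Section \ref{sec:notation}.

Our model is the linear equation
\begin{equation}\label{eq:model}
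\tr\big(\sigma(x)\sigma(x)^TD^2u(x)\big)+\int_{\R^n}\delta^2_hu(x)\,K(x,h)\,dh=f(x),
\end{equation}
where $\delta^2_hu(x)=u(x+h)+u(x-h)-2u(x)$. The kernel is even in $h$, and for some $\al\in(0,2)$,
\begin{equation}\label{eq:cone}
\lambda\,\mathbf 1_{V(x)}(h)\,|h|^{-n-\al}\le K(x,h)\le\Lambda|h|^{-n-\al}.
\end{equation}
Here $V(x)$ is a double cone with a fixed opening and an arbitrary axis. We assume no regularity of $K$ in either variable, and no lower bound on $\sigma\sigma^T$.

All the ellipticity in \eqref{eq:model} is in the term of lower order. Passing from $u(x)$ to $u(rx)$ multiplies $\sigma$ by $r^{\al/2-1}$. The diffusion therefore dominates at small scales, and it cannot be treated as a perturbation. This scaling does preserve one quantity, the $C^{1-\al/2}$ seminorm of $\sigma$. Two questions arise. Does a bound for $\sigma$ in $C^{1-\al/2}$ give a H\"older estimate for $u$? Is that much regularity necessary? We answer the first affirmatively in every dimension, and the second affirmatively for $n\ge3$.

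We work with a larger class than \eqref{eq:cone}. Fix $\nu\in(0,\frac14]$. Let $\A$ be the set of even nonnegative Borel measures $K$ on $\R^n\setminus\{0\}$ such that, for every $r>0$,
\begin{align}
&K(B_{2r}\setminus B_r)\le\Lambda r^{-\al},\label{eq:K1}\\
&K\ge\lambda r^{-n-\al}\,dh\ \text{ on some ball of radius $\nu r$ contained in }B_r\setminus B_{r/2}.\label{eq:K2}
\end{align}
After adjusting constants, $\A$ contains the kernels \eqref{eq:cone}. Its extremal operators are
\[
M^+u=\sup_{K\in\A}L_Ku,\qquad M^-u=\inf_{K\in\A}L_Ku,\qquad L_Ku(x)=\int\delta_h^2u(x)\,K(dh).
\]
The local term may be any Bellman operator
\[
G(x,p,X)=\sup_{\iota}\big\{\tr\big(\sigma_\iota(x)\sigma_\iota(x)^TX\big)+b_\iota(x)\cdot p\big\},
\]
whose coefficients $\sigma_\iota:B_1\to\R^{n\times m}$ and $b_\iota:B_1\to\R^n$ satisfy $|\sigma_\iota|,|b_\iota|\le\Lambda$ and
\begin{equation}\label{eq:G}
|\sigma_\iota(x)-\sigma_\iota(y)|\le\Lambda|x-y|^{1-\al/2},\qquad |b_\iota(x)-b_\iota(y)|\le\Lambda|x-y|^{(1-\al)_+}.
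\end{equation}

\begin{thm}[H\"older Estimate]\label{thm:main}
Let $n\ge1$ and $\al\in(0,2)$. Let $u:\R^n\to\R$ be a bounded Borel function, continuous in $B_1$, which satisfies in the viscosity sense
\begin{equation}\label{eq:main}
G(x,Du,D^2u)+M^+u\ge-C_0\quad\text{and}\quad G(x,Du,D^2u)+M^-u\le C_0
\end{equation}
in $B_1$. Then
\[
\|u\|_{C^\beta(B_{1/2})}\le C\Big(\sup_{\R^n}|u|+C_0\Big),
\]
where $\beta\in(0,1)$ and $C$ depend only on $n,\al,\lambda,\Lambda,\nu$.
\end{thm}

\begin{thm}[Failure Below The Critical Exponent]\label{thm:counter}
Let $n\ge3$, $\al\in(0,2)$ and $0<\theta<1-\al/2$. There are matrix fields $\sigma_\ep$, bounded in $C^\theta(\R^n)$ uniformly in $\ep$, and functions $u_\ep\in C^2(\R^n)$ with $0\le u_\ep\le1$, such that $a_\ep=\sigma_\ep\sigma_\ep^T$ satisfies
\begin{equation}\label{eq:frac}
\tr(a_\ep D^2u_\ep)-(-\Delta)^{\al/2}u_\ep=0\quad\text{in }B_1,
\end{equation}
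and
\[
\liminf_{\ep\to0}\ \osc_{B_r}u_\ep\ge\tfrac12\quad\text{for every }r>0.
\]
There is also such a family in which the uniform $C^\theta$ bound is replaced by the condition $\tr a_\ep\equiv\tau$, for a fixed constant $\tau>0$.
\end{thm}

The last assertion has no analogue in two dimensions.

\begin{thm}[The Plane]\label{thm:plane}
Let $n=2$, $\al\in(0,2)$ and $\tau>0$. Let $a(x)$ be any field of nonnegative symmetric matrices with $\tr a\equiv\tau$. If $u\in C^2(B_1)\cap L^\infty(\R^2)$ solves $\tr(aD^2u)-(-\Delta)^{\al/2}u=0$ in $B_1$, then
\[
\|u\|_{H^{1+\al/2}(B_{1/2})}+\|u\|_{C^{\al/2}(B_{1/2})}\le C(\al,\tau)\,\|u\|_{L^\infty(\R^2)}.
\]
\end{thm}

\begin{rem}
For $n\ge3$ and $\theta\in(0,1]$, Theorems \ref{thm:main} and \ref{thm:counter} give a complete answer for \eqref{eq:model}. An interior modulus of continuity depending on $\sigma$ only through $\|\sigma\|_{C^\theta}$ exists if and only if $\theta\ge1-\al/2$. The endpoint requires no smallness.
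\end{rem}

\begin{rem}
The inequalities \eqref{eq:main} hold when $G(x,Du,D^2u)+Iu$ is bounded, for any operator $I$ with $M^-\le I\le M^+$. In particular, the cone may depend on $x$ and on $u$. Replacing $u$ by $-u$ covers operators $G$ given by an infimum.
\end{rem}

\begin{rem}
Several questions are not settled here. Our constants are not uniform as $\al\to2$. We use the convexity of $G$, and we use that the set in \eqref{eq:K2} is a ball rather than a measurable set of the same volume. We also do not determine the optimal exponent in the plane when the trace is not constant.
\end{rem}

Section \ref{sec:prelim} contains definitions and a lemma on pointwise evaluation. In Section \ref{sec:many} we prove a maximum principle involving many points, and in Section \ref{sec:bump} we build the test function for it. Section \ref{sec:holder} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}, and Theorem \ref{thm:plane} in Section \ref{sec:appendix}.

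\section{Background}\label{sec:background}

There are two standard routes to H\"older estimates for nonlocal equations in nondivergence form. As explained in \cite[Section 1.2]{BCCI}, they apply to different equations. Our list of references is limited to work close to \eqref{eq:model}.

The first route follows Krylov and Safonov and allows measurable coefficients. For kernels comparable to $|h|^{-n-\al}$ it was developed by Bass and Levin \cite{BL}, Silvestre \cite{Si06}, and Caffarelli and Silvestre \cite{CS}. The cone condition \eqref{eq:cone} was treated by Bjorland, Caffarelli and Figalli \cite{BCF} and by Kassmann, Rang and Schwab \cite{KRS}. Schwab and Silvestre \cite{SS} replaced cones by sets of positive density in each ring, and \eqref{eq:K1}--\eqref{eq:K2} are modelled on their hypotheses. These papers have no second order term. For $G=0$, Theorem \ref{thm:main} adds nothing to \cite{SS}, whose constants are moreover uniform as $\al\to2$. Second order terms are included by Foondun \cite{Fo} and Mou \cite{Mou}, who assume that they are uniformly elliptic.

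The second route is the method of Ishii and Lions \cite{IL}. It was adapted to nonlocal equations by Barles, Chasseigne and Imbert \cite{BCI} and extended in \cite{BCCI}, and these are the results closest to ours. They allow degenerate diffusion, and the number $1-\al/2$ appears in them as a strict lower bound on H\"older exponents of coefficients. However, the L\'evy measure, or the jump function that represents it, must be H\"older continuous in $x$. It must also be nondegenerate in a cone around every direction. Theorem \ref{thm:main} combines the measurable kernels of the first route with the degenerate diffusion of the second, and it reaches the endpoint.

For a first order term the corresponding picture is known. When $\al<1$, a drift in $C^{1-\al}$ is admissible by Silvestre \cite{Si12}, and Silvestre, Vicol and Zlato\v s \cite{SVZ} showed that this exponent is sharp for the evolution problem. Theorem \ref{thm:counter} is a second order counterpart of their result. Other failures of continuity, caused by the jumps themselves, appear in \cite{BBCK,SiSn}.

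We now describe the proof of Theorem \ref{thm:main}. Comparing two points $x,y$ that are driven by the same noise leaves only the difference $\sigma(x)-\sigma(y)$, which has the right size. One then hopes to gain from jumps that take both points to the same place. This overlap idea is familiar from coupling arguments, for example those of Luo and Wang \cite{LW} and Luiro and Parviainen \cite{LP}. It is not available under \eqref{eq:cone}, because narrow cones in $\R^3$ with skew axes are disjoint.

We therefore compare $u(x_0)$ with the \emph{average} of $u$ at points $x_1,\dots,x_N$, where $N$ depends only on $n$ and $\nu$. If these points form a fine net around $x_0$, one of them lies deep inside the ball \eqref{eq:K2} belonging to $x_0$. Overlap then occurs for every choice of kernels. A bump function on the space of configurations handles all other positions. It plays the role that the barriers of \cite[Section 9]{CS} and \cite[Section 5]{KRS} play for a single point.

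\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
Balls $B_r(x)$ are open, $B_r=B_r(0)$, and $B_r^c=\R^n\setminus B_r$. We use the Frobenius norm for $\sigma$ and the operator norm for Hessians. Through Section \ref{sec:holder}, the constants $c,C,c_i,C_i$ with $i\ge1$ depend only on $n,\al,\lambda,\Lambda,\nu$ unless stated otherwise.

For an integer $N\ge2$, which is fixed in Section \ref{sec:bump}, we write
\begin{align*}
&\bx=(x_0,\dots,x_N)\in\R^{n(N+1)},\qquad z(\bx)=(x_1-x_0,\dots,x_N-x_0)\in\R^{nN},\\
&E_jh=\text{the vector of $\R^{n(N+1)}$ with $h$ in position $j$ and $0$ elsewhere},\\
&T_jh=z(E_jh),\qquad \bK=(K_0,\dots,K_N)\in\A^{N+1}.
\end{align*}
For a function $W$ on $\R^{nN}$ we set
\begin{align*}
\J_\bK W(z)&=\sum_{j=0}^N\int\delta^2_{T_jh}W(z)\,K_j(dh),\\
\D W(z)&=\big(4N\Lambda^2+2\sqrt N\Lambda\big)\big(|z|^{2-\al}|D^2W(z)|+|z|^{1-\al}|DW(z)|\big).
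\end{align*}
The class $\A$ is invariant under $K\mapsto r^\al K(r\,\cdot)$. Summing \eqref{eq:K1} over dyadic rings gives
\begin{equation}\label{eq:moments}
\int_{B_\rho}|h|^2K(dh)\le C\rho^{2-\al},\qquad \int_{B_\rho^c}|h|^qK(dh)\le C_q\,\rho^{q-\al}\quad(0\le q<\al).
\end{equation}

\subsection{Definitions}
We use the usual notion of viscosity solution \cite{BI,CS}. The first inequality in \eqref{eq:main} holds in an open set $\Omega$ if, whenever $\overline{B_\rho(x)}\subset\Omega$ and a $C^2$ function $\varphi$ touches $u$ from above at $x$ in this ball,
\[
G\big(x,D\varphi(x),D^2\varphi(x)\big)+\sup_{K\in\A}\Big\{\int_{B_\rho}\delta_h^2\varphi(x)K(dh)+\int_{B_\rho^c}\delta^2_hu(x)K(dh)\Big\}\ge-C_0 .
\]
The second inequality is defined in the same way, with touching from below.

\subsection{Pointwise Evaluation}
For $u\in C_c(\R^n)$ put
\[
u^\ep(x)=\sup_y\{u(y)-|x-y|^2/\ep\},\qquad u_\ep=-(-u)^\ep.
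\]
The functions $u^\ep$ and $-u_\ep$ are semiconvex, and $u^\ep,u_\ep\to u$ uniformly. A point $\tilde x$ realizing $u^\ep(x)$ or $u_\ep(x)$ satisfies $|\tilde x-x|^2\le2\ep\sup|u|$.

\begin{lem}\label{lem:pointwise}
Let $u\in C_c(\R^n)$ satisfy \eqref{eq:main} in $\Omega$. If $u^\ep$ has a second order Taylor expansion at $x$, and $\tilde x\in\Omega$ realizes $u^\ep(x)$, then
\[
G\big(\tilde x,Du^\ep(x),D^2u^\ep(x)\big)+M^+u^\ep(x)\ge-C_0.
\]
Under the corresponding assumptions on $u_\ep$, we have $G(\tilde x,Du_\ep(x),D^2u_\ep(x))+M^-u_\ep(x)\le C_0$.
\end{lem}

\begin{proof}
The function $y\mapsto u^\ep(y+x-\tilde x)+|x-\tilde x|^2/\ep$ lies above $u$ and touches it at $\tilde x$. Hence $\delta^2_hu(\tilde x)\le\delta_h^2u^\ep(x)$ for all $h$. For $t>0$, its Taylor polynomial plus $t|y-\tilde x|^2$ is an admissible test function in $B_\rho(\tilde x)$ for all small $\rho$. Since $\delta_h^2u^\ep(x)=O(|h|^2)$, the integrals over $B_\rho$ are $O(\rho^{2-\al})$, uniformly in $K$. Let $\rho\to0$ and then $t\to0$. The second statement is symmetric.
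\end{proof}

\section{A Maximum Principle For Many Points}\label{sec:many}

Throughout this section $u\in C_c(\R^n)$ satisfies \eqref{eq:main} in $B_{3/4}$. We consider
\begin{equation}\label{eq:UPsi}
U(\bx)=u(x_0)-\frac1N\sum_{j=1}^Nu(x_j),\qquad \Psi(\bx)=H\,\Phi(z(\bx))+\Gamma(x_0).
\end{equation}
Here $H>0$ and $\Gamma\in C^2_b(\R^n)$. The function $\Phi$ is continuous, $C^2$ away from the origin, and homogeneous of degree $\beta\in(0,\al)$.

If $U-\Psi$ has a global maximum at $\bar\bx$, the loss incurred by moving only the $j$th point is
\[
S_j(h)=(U-\Psi)(\bar\bx)-(U-\Psi)(\bar\bx+E_jh)\ge0 .
\]
The next result is a version of the Jensen--Ishii lemma \cite{BI,CIL} that keeps track of these losses.

\begin{prop}\label{prop:many}
Suppose that $U-\Psi$ has a global maximum at $\bar\bx\in(B_{3/4})^{N+1}$, and that $\bar z=z(\bar\bx)$ satisfies $0<|\bar z|\le1$. Then for every $\rho>0$,
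\[
\sup_{\bK}\Big\{H(\J_\bK\Phi+\D\Phi)(\bar z)-2\sum_{j=0}^N\int_{B_\rho^c}S_j\,dK_j\Big\}\ge-2C_0-C\|\Gamma\|_{C^2}.
\]
\end{prop}

\begin{proof}
We use two classical facts \cite[Theorem A.2 and the proof of Lemma A.3]{CIL}. By Alexandrov's theorem, a semiconvex function has a second order Taylor expansion almost everywhere. By Jensen's lemma, if a semiconvex function $w$ has a unique maximum point over a closed ball and this point is interior, then for every $t>0$ the maximum points of the functions $w+p\cdot\bx$, $|p|\le t$, form a set of positive measure.

Fix a closed ball $\mathcal B\subset(B_{3/4})^{N+1}$, centred at $\bar\bx$, on which $\Psi$ is $C^2$. Set
\[
U^\ep=u^\ep(x_0)-\frac1N\sum_{j\ge1}u_\ep(x_j),\qquad \tilde\Psi=\Psi+|\bx-\bar\bx|^4.
\]
The maximum points of $U^\ep-\tilde\Psi$ over $\mathcal B$ tend to $\bar\bx$. Add a small quadratic to $\tilde\Psi$ to make the maximum point unique, and apply the two facts. We obtain points $\bx^\ep\to\bar\bx$ and functions $\Psi^\ep\to\tilde\Psi$ in $C^2(\mathcal B)$ such that $U^\ep-\Psi^\ep$ is maximal over $\mathcal B$ at $\bx^\ep$. Moreover, $u^\ep$ has a second order expansion at $x_0^\ep$, and $u_\ep$ has one at each $x_j^\ep$, $j\ge1$. Thus
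\begin{equation}\label{eq:jets}
DU^\ep(\bx^\ep)=D\Psi^\ep(\bx^\ep),\qquad D^2U^\ep(\bx^\ep)\le D^2\Psi^\ep(\bx^\ep).
\end{equation}

Apply Lemma \ref{lem:pointwise} at each $x_j^\ep$, and let $\tilde x_j\to\bar x_j$ be the associated points. Choose $\iota$ and $K_0$ almost optimal in the inequality at $x_0^\ep$. Since $G$ is a supremum, the inequalities at $x_1^\ep,\dots,x_N^\ep$ remain true when $G$ is replaced by the linear operator with the \emph{same} index $\iota$. Choose almost optimal kernels $K_1,\dots,K_N$ in them.

Let $\Sigma$ and $\mathbf b$ be obtained by stacking the matrices $\sigma_\iota(\tilde x_j)$ and the vectors $b_\iota(\tilde x_j)$. The matrix $D^2U^\ep$ is block diagonal. Subtracting the average of the last $N$ inequalities from the first therefore gives, at $\bx^\ep$,
\begin{equation}\label{eq:subtract}
-2C_0-o(1)\le\tr(\Sigma^TD^2U^\ep\Sigma)+\mathbf b\cdot DU^\ep+\sum_{j=0}^N\int\delta^2_{E_jh}U^\ep\,K_j(dh).
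\end{equation}

By \eqref{eq:jets}, the first two terms on the right are at most
\[
H\big[\tr(\Sigma'^TD^2\Phi(\bar z)\Sigma')+\mathbf b'\cdot D\Phi(\bar z)\big]+C\|\Gamma\|_{C^2}+o(1),
\]
where $\Sigma'$ and $\mathbf b'$ have the blocks $\sigma_\iota(\tilde x_j)-\sigma_\iota(\tilde x_0)$ and $b_\iota(\tilde x_j)-b_\iota(\tilde x_0)$. For small $\ep$ we have $|\tilde x_j-\tilde x_0|\le2|\bar z|$. So \eqref{eq:G} and $|\bar z|\le1$ give
\[
|\Sigma'|^2\le4N\Lambda^2|\bar z|^{2-\al},\qquad |\mathbf b'|\le2\sqrt N\Lambda|\bar z|^{1-\al}.
\]
The square bracket is thus at most $\D\Phi(\bar z)$.

For the integrals, fix a small $\rho'<\rho$. When $|h|<\rho'$, maximality gives $\delta^2_{E_jh}U^\ep\le\delta^2_{E_jh}\Psi^\ep\le C'|h|^2$, with $C'$ independent of $\ep$ and $\rho'$. When $|h|\ge\rho'$, we use that, uniformly in $h$,
\[
\delta^2_{E_jh}U^\ep(\bx^\ep)\longrightarrow\delta^2_{E_jh}U(\bar\bx)=\delta^2_{E_jh}\Psi(\bar\bx)-S_j(h)-S_j(-h).
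\]
Recall that $K_j$ is even and $S_j\ge0$. By \eqref{eq:moments}, the sum in \eqref{eq:subtract} is at most
\[
H\J_\bK\Phi(\bar z)-2\sum_j\int_{B_\rho^c}S_j\,dK_j+C\|\Gamma\|_{C^2}+O(\rho'^{\,2-\al})+o(1),
\]
with errors that are uniform in $\bK$. Take the supremum over $\bK$, let $\ep\to0$, and then let $\rho'\to0$.
\end{proof}

\section{A Bump Function On The Space Of Configurations}\label{sec:bump}

Choose $p_1,\dots,p_N\in\overline{B_1}$, with $p_1=e_1$ and $p_2=-e_1$, so that each point of $\overline{B_1}$ is within $\nu/8$ of some $p_j$. This fixes $N=N(n,\nu)$. Put $P=(p_1,\dots,p_N)$ and $\ell=|P|\ge1$. The well spread configurations form the open cone
\[
\Ss=\Big\{z\ne0:\ \min_\pm|z\pm sP|<\frac{\nu s}8,\ \text{ where }s=\frac{|z|}\ell\Big\}.
\]
Define
\[
\psi(z)=\frac{P\cdot z}{\ell|z|},\qquad \psi(0)=0,\qquad \phi=e^{A(\psi-1)}\in[e^{-2A},1].
\]

\begin{lem}\label{lem:bump}
There are constants $A\ge1$ and $c_1,C_1>0$ such that, for $|z|=1$ and all $\bK$,
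\[
(\J_\bK\phi-\D\phi)(z)\ge\begin{cases}c_1&\text{if }z\notin\Ss,\\-C_1&\text{if }z\in\Ss.\end{cases}
\]
\end{lem}

\begin{proof}
Once $A$ is fixed, the second bound follows from \eqref{eq:moments}, since $\phi$ is bounded and smooth near the unit sphere. So let $z\notin\Ss$. In what follows, constants are independent of $A$.

Put $g(t)=e^t-1-t\ge0$ and $t_j(h)=\psi(z+T_jh)-\psi(z)$. Then
\[
\delta^2_{T_jh}\phi(z)=\phi(z)\big[A\,\delta^2_{T_jh}\psi(z)+g(At_j(h))+g(At_j(-h))\big].
\]
Also $|\delta^2_{T_jh}\psi(z)|\le C\min(|h|^2,1)$ and $\D\phi(z)\le CA^2\phi(z)$. Consequently, for each $j$,
\begin{equation}\label{eq:bump}
(\J_\bK\phi-\D\phi)(z)\ge\phi(z)\Big[\int g(At_j(h))\,K_j(dh)-CA^2\Big].
\end{equation}

We have $|D\psi(z)|^2=1-\psi(z)^2$, and this is bounded below outside $\Ss$. Hence $q=D_{z_j}\psi(z)$ satisfies $|q|\ge c$ for some $j\ge1$. Take the ball given by \eqref{eq:K2} for $K_j$ at a radius $r$. Since $K_j$ is even, we may assume that its centre $h_0$ satisfies $q\cdot h_0\ge0$. This ball contains the ball $Q$ of radius $\nu r/4$ centred at $h_0+\frac{3\nu r}4\frac q{|q|}$. On $Q$,
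\[
t_j(h)\ge q\cdot h-Cr^2\ge\tfrac12c\nu r-Cr^2.
\]
Fix $r$ small enough that the right side is a positive constant $c'$. The integral in \eqref{eq:bump} is then at least $\lambda r^{-n-\al}|Q|\,g(c'A)$. For large $A$ this exceeds $CA^2+1$, and we take $c_1=e^{-2A}$.
\end{proof}

The test function will be
\begin{equation}\label{eq:Phi}
\Phi(z)=|z|^\beta\big(1-\eta\,\phi(z)\big),\qquad 0<\beta\le\eta\le\tfrac12,\quad\beta\le\tfrac\al2 .
\end{equation}
It satisfies $\frac12|z|^\beta\le\Phi(z)\le|z|^\beta$.

\begin{cor}\label{cor:Phi}
There is a constant $C_2$, independent of $\beta$ and $\eta$, such that for $z\ne0$ and all $\bK$,
\[
|z|^{\al-\beta}(\J_\bK\Phi+\D\Phi)(z)\le\begin{cases}-c_1\eta+C_2\beta&\text{if }z\notin\Ss,\\ C_1\eta+C_2\beta&\text{if }z\in\Ss.\end{cases}
\]
\end{cor}

\begin{proof}
By scaling we may assume $|z|=1$. Write $\Phi=1-\eta\phi+\Phi_1$, where $\Phi_1(w)=(|w|^\beta-1)(1-\eta\phi(w))$. Then $\Phi_1(z)=0$ and $\|\Phi_1\|_{C^2(B_{1/2}(z))}\le C\beta$. For every $w$,
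\[
\Phi_1(w)\le(|w|^\beta-1)_+\le C\beta|w|^{3\al/4}.
\]
By \eqref{eq:moments}, $(\J_\bK\Phi_1+\D\Phi_1)(z)\le C_2\beta$. Since $\D\Phi\le\eta\D\phi+\D\Phi_1$, the claim follows from Lemma \ref{lem:bump}.
\end{proof}

\section{Overlapping Jumps And H\"older Regularity}\label{sec:holder}

Fix a smooth function $\Gamma$ with $0\le\Gamma\le2$, $\Gamma=0$ on $B_{1/2}$ and $\Gamma=2$ outside $B_{5/8}$. Let $U,\Psi$ be as in \eqref{eq:UPsi}, with $\Phi$ given by \eqref{eq:Phi}. On the cone $\Ss$, where Corollary \ref{cor:Phi} has the wrong sign, the losses $S_j$ are large.

\begin{lem}\label{lem:overlap}
There are constants $\eta_0,c_2>0$ with the following property. Let $\eta\le\eta_0$ and $H\ge1/\eta$. Suppose that $U-\Psi$ has a positive global maximum at $\bx$, that $z=z(\bx)\in\Ss$, and that $r=|z|\le1$. Then, with $\rho=\nu r/(4\ell)$ and for all $\bK$,
\[
\sum_{j=0}^N\int_{B_\rho^c}S_j\,dK_j\ge c_2Hr^{\beta-\al}.
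\]
\end{lem}

\begin{proof}
Put $s=r/\ell$. By the definition of $\Ss$, each point of $B_s$ is within $\nu s/4$ of some $z_j$. Moreover, $|z_1|,|z_2|\ge s/2$ and $|z_1-z_2|\ge s$.

We first show that $\Psi$ hardly changes when one point is moved. Let $|h|\le2r$ and $z'=z+T_jh$. If $j=0$, then $z_1'-z_2'=z_1-z_2$. If $j\ge1$, then at least one of $z_1,z_2$ is unchanged. In both cases $s/2\le|z'|\le(1+2\sqrt N)r$, and so
\[
|\Phi(z')-\Phi(z)|\le C(\beta+\eta)r^\beta.
\]
The change in $\Gamma$ is at most $Cr\le C\eta Hr^\beta$. Since $\beta\le\eta$, we obtain
\begin{equation}\label{eq:flat}
|\Psi(\bx+E_jh)-\Psi(\bx)|\le C_3\eta Hr^\beta\qquad(|h|\le2r,\ 0\le j\le N).
\end{equation}

Next we show that each of the values $u(x_j)$, $j\ge1$, lies well below $u(x_0)$. For $j,k\ge1$, the inequality $S_j(x_k-x_j)\ge0$ and \eqref{eq:flat} give
\[
u(x_j)\le u(x_k)+NC_3\eta Hr^\beta.
\]
Average over $k$ and use $U(\bx)>\Psi(\bx)\ge\frac12Hr^\beta$. This yields
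\begin{equation}\label{eq:each}
u(x_0)-u(x_j)\ge\big(\tfrac12-NC_3\eta\big)Hr^\beta .
\end{equation}

Now let $Q_0=B_{\nu s}(h_0)$ be the ball given by \eqref{eq:K2} for $K_0$ at radius $s$. Choose $j\ge1$ with $|z_j-h_0|<\nu s/4$. Let $Q$ be the ball given by \eqref{eq:K2} for $K_j$ at radius $\nu s/2$. Then $z_j+Q\subset Q_0$, and both $Q$ and $Q_0$ lie outside $B_\rho$.

For $h\in Q$, the jump $z_j+h$ from $x_0$ and the jump $h$ from $x_j$ end at the same point. The value of $u$ there cancels in the following sum, so \eqref{eq:flat} and \eqref{eq:each} give
\[
S_0(z_j+h)+NS_j(h)\ge u(x_0)-u(x_j)-(N+1)C_3\eta Hr^\beta\ge\tfrac14Hr^\beta,
\]
provided that $(2N+1)C_3\eta_0\le\frac14$. The measures $K_0$ and $K_j$ dominate $\lambda s^{-n-\al}dh$ on $z_j+Q$ and on $Q$, respectively. Therefore
\[
\int_{B_\rho^c}S_0\,dK_0+\int_{B_\rho^c}S_j\,dK_j\ge\lambda s^{-n-\al}|Q|\,\frac{Hr^\beta}{4N}=c_2Hr^{\beta-\al}.\qedhere
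\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $G$ and $M^\pm$ are positively homogeneous, we may assume $\sup|u|+C_0\le1$. Multiply $u$ by a continuous cutoff with values in $[0,1]$, compactly supported in $B_1$ and equal to $1$ on $B_{7/8}$. By \eqref{eq:moments}, the product satisfies \eqref{eq:main} in $B_{3/4}$, with $C_0$ replaced by a constant $C$. So we may assume $u\in C_c(\R^n)$.

Choose $\eta\le\min(\eta_0,\frac12)$ with $(C_1+C_2)\eta\le c_2$. Then choose
\[
\beta=\min\Big\{\eta,\ \frac\al2,\ \frac{c_1\eta}{2C_2}\Big\}.
\]
We claim that $U\le\Psi$ when $H$ is large.

Suppose not. Since $U\le2$, every point where $U>\Psi$ satisfies $x_0\in B_{5/8}$ and $H|z|^\beta\le4$. Hence $U-\Psi$ attains a positive global maximum at some $\bar\bx$. The number $r=|z(\bar\bx)|$ is positive, because $U=0$ where $z=0$. For large $H$ we have $r<\frac18$, so that $\bar\bx\in(B_{3/4})^{N+1}$.

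Apply Proposition \ref{prop:many} with $\rho=\nu r/(4\ell)$. If $z(\bar\bx)\notin\Ss$, the supremum there is at most $-\frac12c_1\eta Hr^{\beta-\al}$, by Corollary \ref{cor:Phi}. If $z(\bar\bx)\in\Ss$, it is at most $(c_2-2c_2)Hr^{\beta-\al}$, by Corollary \ref{cor:Phi} and Lemma \ref{lem:overlap}. Since $r^{\beta-\al}\ge1$, both cases give $H\le C$. This proves the claim.

For $x,y\in B_{1/2}$, take $x_0=x$ and $x_1=\dots=x_N=y$ in $U\le\Psi$. We obtain $u(x)-u(y)\le HN^{\beta/2}|x-y|^\beta$.
\end{proof}

\section{Failure Below The Critical Exponent}\label{sec:counter}

We prove Theorem \ref{thm:counter} for $n=3$. Higher dimensions follow by adding variables on which nothing depends. Put
\[
\gamma=2\theta,\qquad \kappa=2-\al-\gamma>0.
\]
Constants may depend on $\al$ and $\theta$.

The diffusion will act near two perpendicular planes. Each plane is perforated along the common axis, in such a way that the two remaining sets are disjoint. In each plane the diffusion is tangential to circles, a device going back to Gilbarg and Serrin \cite{GS}. This repels it from the holes and from the origin, and $\kappa>0$ means that it leaves the origin before the jumps can act.

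\subsection{A Perforated Plane}
Write $y=(x_1,x_2)$. Consider the centres $\xi=(\pm\frac324^k,0)$, $k\in\mathbb Z$, and put $d_\xi(y)=4^{-k}|y-\xi|$. The discs $\{d_\xi\le0.8\}$ are pairwise disjoint. On them,
\[
|y|\in I:=\bigcup_k\,[0.7\cdot4^k,\ 2.3\cdot4^k].
\]
Choose smooth nonincreasing functions $\chi_0,\vartheta_0$ such that $\chi_0=3$ on $[0,0.6]$, $\chi_0=0$ on $[0.7,\infty)$, $\vartheta_0=1$ on $[0,0.7]$ and $\vartheta_0=0$ on $[0.8,\infty)$. Away from the origin and the centres, define
\begin{gather*}
\chi=\sum_\xi\chi_0(d_\xi),\qquad\vartheta=\sum_\xi\vartheta_0(d_\xi),\\
v=\sum_\xi\vartheta_0(d_\xi)\frac{(y-\xi)^\perp}{|y-\xi|},\qquad v'=(1-\vartheta)\frac{y^\perp}{|y|},\\
\mathcal Pw=v^TD_y^2w\,v+v'^TD^2_yw\,v' .
\end{gather*}
Then $\frac12\le|v|^2+|v'|^2\le1$. Set $\chi=3$ at the centres.

\begin{lem}\label{lem:profiles}
We have $\mathcal P\chi\le0$. For each $q\ne0$ there is a smooth function $F_q$ on $(0,\infty)$, with the sign of $q$, such that
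\[
F_q(4t)=4^qF_q(t),\qquad |F_q(t)|\asymp t^q,\qquad \mathcal P\big(F_q(|y|)\big)\ge c_q|y|^{q-2}.
\]
\end{lem}

\begin{proof}
Where $\chi$ is not locally constant, $v'=0$ and $v$ is the unit tangent to a circle around some $\xi$. As $\chi$ is a nonincreasing function of $|y-\xi|$ there, $\mathcal P\chi\le0$.

The closed set $\log I$ has period $\log4$ and is not the whole line. So there is a smooth function $\omega$ of period $\log4$ with $\omega'\ge|q|+2$ on $\log I$. Let $F_q'(t)=t^{q-1}e^{\omega(\log t)}$, with $F_q(0^+)=0$ if $q>0$ and $F_q(\infty)=0$ if $q<0$. The first two properties are clear.

On $I$ we have $F_q''\ge F_q'/t$. Thus, for $|y|\in I$, both eigenvalues of the Hessian of $F_q(|y|)$ are at least $F_q'(|y|)/|y|$. For $|y|\notin I$ we have $v=0$ and $v'=y^\perp/|y|$, so $\mathcal P(F_q(|y|))=F_q'(|y|)/|y|$.
\end{proof}

For a large constant $M$, define
\[
\psi_1(x)=\chi(y)-Mx_3^2F_{-2}(|y|)\ge0,\qquad\psi_2(x)=\psi_1(2x_1,2x_3,2x_2),
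\]
with $\psi_1=+\infty$ when $y=0$. Both functions are invariant under $x\mapsto4x$, and $\mathcal P\psi_1\le0$ by Lemma \ref{lem:profiles}.

\begin{lem}\label{lem:disjoint}
For large $M$, the sets $\{\psi_1<3\}$ and $\{\psi_2<3\}$ are disjoint.
\end{lem}

\begin{proof}
A common point satisfies $x_3^2\le CM^{-1}(x_1^2+x_2^2)$ and $x_2^2\le CM^{-1}(x_1^2+x_3^2)$. For large $M$ this gives $x_1\ne0$ and $|x_2|,|x_3|\le|x_1|/10$.

If $4^k\le|x_1|\le2\cdot4^k$, then $d_\xi(x_1,x_2)^2\le0.25+0.04<0.6^2$ for some $\xi$, so $\psi_1\ge3$. Otherwise $2|x_1|$ lies in an interval of this form, and the same computation gives $\psi_2\ge3$.
\end{proof}

Fix such an $M$. Let $\zeta$ be smooth with values in $[0,1]$, $\zeta=1$ on $[0,2]$ and $\zeta=0$ on $[\frac52,\infty]$. Regard $v,v'$ as vector fields in $\R^3$, and put
\[
X_1=\zeta(\psi_1)v,\qquad X_2=\zeta(\psi_1)v',\qquad X_{i+2}(x)=OX_i(2Ox)\quad(i=1,2),
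\]
where $O$ exchanges $x_2$ and $x_3$. These four fields are smooth on $\R^3\setminus\{0\}$ and invariant under $x\mapsto4x$. Hence
\[
\sigma(x)=\min(|x|,1)^\theta\,\big(X_1,X_2,X_3,X_4\big)(x)
\]
belongs to $C^\theta(\R^3)$. By Lemma \ref{lem:disjoint}, the matrix $a=\sigma\sigma^T$ satisfies $\tr a\le1$ and
\begin{equation}\label{eq:aP}
\tr(aD^2w)=|x|^\gamma\,\mathcal Pw\quad\text{on }\{\psi_1\le2\}\cap B_1 .
\end{equation}

For $0<\ep\le\frac13$, let $\sigma_\ep=(\sigma,\sqrt\ep\,\mathrm{Id})$, so that $a_\ep=a+\ep\,\mathrm{Id}$. We treat both assertions of the theorem at once by considering
\[
\Lc w=m(x)\tr(a_\ep D^2w)-(-\Delta)^{\al/2}w,\qquad m\equiv1\ \text{ or }\ m=1/\tr a_\ep .
\]
In either case $m\ge\frac12$.

\subsection{The Solutions}
Let $0<R\le\frac16$, to be fixed below. Let $u_0$ be smooth with bounded derivatives, with $0\le u_0\le1$ and $u_0=\zeta(\psi_2)$ outside $B_R$.

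\begin{lem}\label{lem:exist}
There is a function $u\in C^{2,\theta}_b(\R^3)$ with $0\le u\le1$ such that:
\begin{enumerate}
\item $\Lc u=0$ in $B_R$;
\item $\Lc u\ge0$ on $\{\psi_1\le2\}$ and $\Lc u\le0$ on $\{\psi_2\le2\}$;
\item $|u-u_0|\le\frac18$ outside $B_{3R}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following maximum principle. For $w\in C_b^{2,\theta}$ there are points $x_i$ with $w(x_i)\to\sup w$ and $\limsup\Lc w(x_i)\le0$. To find them, maximize $w-t(1+|x|^2)^{\al/4}$ and let $t\to0$. The same holds for convex combinations of $\Lc$ and $\Delta$.

For fixed $\ep$, the local part $\Lc_0$ of $\Lc$ is uniformly elliptic with coefficients in $C_b^\theta$. It therefore satisfies the global Schauder estimate \cite[Chapter 4]{Kr}
\[
\|w\|_{C^{2,\theta}}\le C_\ep\big(\|\Lc_0w\|_{C^\theta}+\|w\|_\infty\big).
\]
Splitting the integral at a small radius shows that, for each $t>0$,
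\[
\|(-\Delta)^{\al/2}w\|_{C^\theta}\le t\|w\|_{C^{2,\theta}}+C_t\|w\|_\infty.
\]
So the Schauder estimate also holds for $\Lc$.

Let $V\ge0$ be smooth, with $V=0$ on $B_R$ and $V=V_0$ outside $B_{2R}$, where $V_0$ is a large constant. For $\mu\in(0,1)$, the method of continuity, started from $\Delta-\mu$, gives a solution in $C_b^{2,\theta}$ of $\Lc u=V(u-u_0)+\mu u$. The maximum principle gives $0\le u\le1$, so the Schauder bounds are independent of $\mu$. Letting $\mu\to0$ along a subsequence, we obtain
\[
\Lc u=V(u-u_0)\quad\text{in }\R^3 .
\]
This implies (1). It also implies (2), since outside $B_R$ we have $u_0=0$ on $\{\psi_1\le2\}$ and $u_0=1$ on $\{\psi_2\le2\}$.

For (3), take a smooth cutoff $\varrho$ with values in $[0,1]$, equal to $1$ on $B_{2R}$ and to $0$ outside $B_{3R}$. At any point where $u-u_0-\varrho>\frac18$, we have $|x|>2R$, and hence $\Lc(u-u_0-\varrho)\ge V_0/8-C_R$. For large $V_0$, the maximum principle shows that there are no such points. The same argument applies to $u_0-u-\varrho$.
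\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $B$ be a large constant, and choose $R$ so that $BF_\kappa\le\frac18$ on $(0,12R]$. On $Z=\{\psi_1\le2\}\cap\overline{B_{6R}}$ consider the barrier
\[
w=\psi_1-\sqrt\ep\,F_{-\gamma}(|y|)+\tfrac14-BF_\kappa(|y|).
\]
The first two terms are nonnegative, and the last two sum to at least $\frac18$. Also $|y|\asymp|x|$ on $Z$. We claim that $u\le w$ on $Z$, if $B$ is large and $\ep$ is small.

Suppose not. Since $w\to\infty$ at the origin, $u-w$ has a positive maximum over $Z$, at a point $\bar x$ with $w(\bar x)<1$. Put $r=|\bar x|$. Then $\psi_1(\bar x)<1$ and $\sqrt\ep\,r^{-\gamma}\le C$. Lemma \ref{lem:exist}(3) gives $r\le3R$. We also have $Br^\kappa\le C$, by the choice of $R$.

By compactness and the invariance under $x\mapsto4x$, it follows that
\[
B_{cr}(\bar x)\subset Z\qquad\text{and}\qquad |D^2w|\le Cr^{-2}\ \text{ in }B_{cr}(\bar x),
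\]
with $c,C$ independent of $B$ and $\ep$. We bound $\delta_h^2u(\bar x)$ by $\delta^2_hw(\bar x)$ for $|h|<cr$, and by $2$ otherwise. This gives
\[
-(-\Delta)^{\al/2}u(\bar x)\le Cr^{-\al}.
\]
On the other hand, \eqref{eq:aP}, Lemma \ref{lem:profiles} and the identity $\gamma+\kappa-2=-\al$ give
\[
\tr(a_\ep D^2u(\bar x))\le\tr(a_\ep D^2w(\bar x))\le-c\sqrt\ep\,r^{-2}-cBr^{-\al}+C\ep r^{-2}\le-cBr^{-\al}
\]
for small $\ep$. Hence $\Lc u(\bar x)\le(C-cB/2)r^{-\al}$. This is negative for large $B$, contradicting Lemma \ref{lem:exist}(2). The claim follows.

The same argument applies to $1-u$ on $\{\psi_2\le2\}\cap\overline{B_{6R}}$, with the barrier $w(2Ox)$. Now $\psi_1(te_2)=\psi_2(te_3)=0$ for $t>0$. Thus, for $0<t<R$,
\[
u(te_2)\le\tfrac14+C\sqrt\ep\,t^{-\gamma},\qquad u(te_3)\ge\tfrac34-C\sqrt\ep\,t^{-\gamma}.
\]
The radius $R$ does not depend on $\ep$. The functions $u_\ep(x)=u(Rx)$ solve \eqref{eq:frac} with coefficients $R^{\al-2}(ma_\ep)(Rx)$, and they have the stated oscillation. The two choices of $m$ give the two assertions of the theorem.
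\end{proof}

\section{Appendix: The Planar Estimate}\label{sec:appendix}

The proof of Theorem \ref{thm:plane} adapts the classical use of the Hessian determinant for elliptic equations in two variables, which is due to Bernstein; see also Talenti \cite{Ta}.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Assume $|u|\le1$, and write $\mathsf A=(-\Delta)^{\al/2}$. A symmetric $2\times2$ matrix satisfies $X^2=(\tr X)X-(\det X)\mathrm{Id}$. Therefore
\[
\tr(aX)\tr X=\tr(aX^2)+\tau\det X\ge\tau\det X.
\]
With $X=D^2u$, the equation gives
\begin{equation}\label{eq:det}
\Delta u\ \mathsf Au\ge\tau\det D^2u\quad\text{in }B_1.
\end{equation}

Let $\frac12\le s<t\le\frac34$ and $d=t-s$. We write $\lesssim$ for inequality up to a factor $Cd^{-k}$, with $C,k$ depending only on $\al$ and $\tau$. Take standard cutoffs $\eta,\chi$ such that $\eta=1$ on $B_s$, $\operatorname{supp}\eta\subset B_{s+d/3}$, $\chi=1$ on $B_{s+2d/3}$ and $\operatorname{supp}\chi\subset B_t$. Put $v=\chi u$ and $v_i=\partial_iv$. On $B_{s+d/3}$ we have $\mathsf Au=\mathsf Av+T$, where $T$ is smooth and $\|T\|_{C^2}\lesssim1$.

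Multiply \eqref{eq:det} by $\eta^2$, integrate, and use the distributional identity
\[
2\det D^2v=2\partial_{12}(v_1v_2)-\partial_{11}(v_2^2)-\partial_{22}(v_1^2).
\]
After two integrations by parts in each term on the right, we find
\begin{equation}\label{eq:energy}
\int\eta^2(-\Delta v)\,\mathsf Av\le\int\eta^2T\Delta v-\tau\int\eta^2\det D^2v\lesssim1+\|Dv\|_{L^2}^2 .
\end{equation}

Let $\E(f,g)=\langle\mathsf A^{1/2}f,\mathsf A^{1/2}g\rangle$. This is a positive multiple of
\[
\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{2+\al}}\,dx\,dy.
\]
The left side of \eqref{eq:energy} equals
\[
\sum_i\big[\E(\eta^2v_i,v_i)+2\E(\eta\,\partial_i\eta\,v_i,v)\big].
\]
This is an integration by parts for smooth $v$, and it extends to $v\in H^2$ by density. Next, for any $f$,
\[
\big((\eta^2f)(x)-(\eta^2f)(y)\big)\big(f(x)-f(y)\big)=\big((\eta f)(x)-(\eta f)(y)\big)^2-f(x)f(y)\big(\eta(x)-\eta(y)\big)^2.
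\]
Hence
\[
\E(\eta v_i,\eta v_i)-\E(\eta^2v_i,v_i)\lesssim\|v_i\|_{L^2}^2.
\]
Multiplication by $\partial_i\eta$ is bounded on $H^{\al/2}$, so also
\[
|\E(\eta\,\partial_i\eta\,v_i,v)|\lesssim\|\eta v_i\|_{H^{\al/2}}\|v\|_{H^1}.
\]
Inserting these bounds in \eqref{eq:energy} and using Young's inequality, we obtain
\[
\mathcal N(s):=\|Du\|_{H^{\al/2}(B_s)}\lesssim1+\|Du\|_{L^2(B_t)}.
\]

By interpolation, $\|Du\|_{L^2(B_t)}\le\ep\,\mathcal N(t)+C\ep^{-2/\al}$ for $0<\ep<1$. A suitable choice of $\ep$ gives
\[
\mathcal N(s)\le\tfrac12\mathcal N(t)+C(t-s)^{-k'}\qquad\big(\tfrac12\le s<t\le\tfrac34\big).
\]
The function $\mathcal N$ is bounded on $[\frac12,\frac34]$, because $u\in C^2(B_1)$. Iterate along radii $s_i\uparrow\frac34$, starting from $s_0=\frac12$, whose gaps decrease geometrically with a ratio $q$ satisfying $q^{k'}>\frac12$. This gives $\mathcal N(\frac12)\le C$. The embedding $H^{1+\al/2}(B_{1/2})\subset C^{\al/2}(B_{1/2})$ completes the proof.
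\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCI} G.~Barles, E.~Chasseigne, A.~Ciomaga, and C.~Imbert. Lipschitz regularity of solutions for mixed integro-differential equations. \emph{J. Differential Equations} 252, 2012.

\bibitem{BCI} G.~Barles, E.~Chasseigne, and C.~Imbert. H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations. \emph{J. Eur. Math. Soc.} 13, 2011.

\bibitem{BI} G.~Barles and C.~Imbert. Second-order elliptic integro-differential equations: viscosity solutions' theory revisited. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25, 2008.

\bibitem{BBCK} M.~T. Barlow, R.~F. Bass, Z.-Q. Chen, and M.~Kassmann. Non-local Dirichlet forms and symmetric jump processes. \emph{Trans. Amer. Math. Soc.} 361, 2009.

\bibitem{BL} R.~F. Bass and D.~A. Levin. Harnack inequalities for jump processes. \emph{Potential Anal.} 17, 2002.

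\bibitem{BCF} C.~Bjorland, L.~Caffarelli, and A.~Figalli. Non-local gradient dependent operators. \emph{Adv. Math.} 230, 2012.

\bibitem{CS} L.~Caffarelli and L.~Silvestre. Regularity theory for fully nonlinear integro-differential equations. \emph{Comm. Pure Appl. Math.} 62, 2009.

\bibitem{CIL} M.~G. Crandall, H.~Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27, 1992.

\bibitem{Fo} M.~Foondun. Harmonic functions for a class of integro-differential operators. \emph{Potential Anal.} 31, 2009.

\bibitem{GS} D.~Gilbarg and J.~Serrin. On isolated singularities of solutions of second order elliptic differential equations. \emph{J. Analyse Math.} 4, 1955/56.

\bibitem{IL} H.~Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83, 1990.

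\bibitem{KRS} M.~Kassmann, M.~Rang, and R.~W. Schwab. H\"older regularity for integro-differential equations with nonlinear directional dependence. arXiv:1306.0082, 2013.

\bibitem{Kr} N.~V. Krylov. \emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces}. American Mathematical Society, 1996.

\bibitem{LP} H.~Luiro and M.~Parviainen. Regularity for nonlinear stochastic games. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35, 2018.

\bibitem{LW} D.~Luo and J.~Wang. Coupling by reflection and H\"older regularity for non-local operators of variable order. \emph{Trans. Amer. Math. Soc.} 371, 2019.

\bibitem{Mou} C.~Mou. Existence of $C^\alpha$ solutions to integro-PDEs. \emph{Calc. Var. Partial Differential Equations} 58, 2019.

\bibitem{SS} R.~W. Schwab and L.~Silvestre. Regularity for parabolic integro-differential equations with very irregular kernels. \emph{Anal. PDE} 9, 2016.

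\bibitem{Si06} L.~Silvestre. H\"older estimates for solutions of integro-differential equations like the fractional Laplace. \emph{Indiana Univ. Math. J.} 55, 2006.

\bibitem{Si12} L.~Silvestre. H\"older estimates for advection fractional-diffusion equations. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 11, 2012.

\bibitem{SiSn} L.~Silvestre and S.~Snelson. An integro-differential equation without continuous solutions. \emph{Math. Res. Lett.} 23, 2016.

\bibitem{SVZ} L.~Silvestre, V.~Vicol, and A.~Zlato\v s. On the loss of continuity for super-critical drift-diffusion equations. \emph{Arch. Ration. Mech. Anal.} 207, 2013.

\bibitem{Ta} G.~Talenti. Equazioni lineari ellittiche in due variabili. \emph{Le Matematiche} 21, 1966.

\end{thebibliography}

\end{document}
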